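\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathrm{i}}
\newcommand{\HN}{\mathcal H}
\newcommand{\Sup}{\mathcal S}
\newcommand{\Net}{\mathcal N}
\newcommand{\Cone}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

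\begin{document}

\title[The superposition problem]{The superposition problem for Herglotz-Nevanlinna functions in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the analogue of Hilbert's thirteenth problem for Herglotz-Nevanlinna functions. For every $k\geq1$, we exhibit a rational Herglotz-Nevanlinna function of $k+1$ variables that is not a limit of superpositions of sums and Herglotz-Nevanlinna functions of $k$ variables. For $k\geq2$, this remains true when matrix-valued building blocks and feedback are allowed. As a consequence, von Neumann's inequality in $k\geq 2$ variables does not imply the one in $k+1$ variables, even in operator algebras. Superpositions are also shown to miss functions that are arbitrarily close to the constant $\I$.
\end{abstract}

\maketitle

\section{Introduction}

A Herglotz-Nevanlinna function is a holomorphic map from the poly-upper half-plane to the closed upper half-plane. Such functions describe the response of passive systems that depend on several parameters, for instance electrical networks with several kinds of elements and composites with several phases \cite{Milton}.

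In one variable, Nevanlinna's integral representation does two things at once. It characterizes the class, and it shows how to build all of its members: each is a limit of functions assembled from $z$ by sums, positive multiples, real shifts and the map $q\mapsto-1/q$. The characterization was carried over to any number of variables by Luger and Nedic \cite{LN}, see also \cite{AN} for an operator version. However, their representing measures are subject to infinitely many linear constraints, so the formula does not say how to produce the functions from simple parts.

It is natural to ask whether some fixed supply of parts is enough. In two variables, Agler's realization theorem \cite{Agler,ATY} builds every function from the coordinates by matrix operations. In three variables this fails, by the counterexamples to von Neumann's inequality \cite{CD,Var}. One may then hope to repair the theory by admitting all functions of three variables as building blocks, or all functions of $k$ variables for some large $k$. Without positivity, such a hope is justified. Polynomials are superpositions of sums and functions of one variable, and Kolmogorov's solution of Hilbert's thirteenth problem \cite{Kol} says the same of all continuous functions on a cube.

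We show that for Herglotz-Nevanlinna functions no $k$ suffices. Let $\HN_n$ be the class of these functions in $n$ variables, and let $\Sup_{k,n}$ be the closure of the set of superpositions, of any depth, of sums and functions from $\HN_k$. In Theorem \ref{thm:main}, we prove that
\begin{equation}\label{eq:chain}
\Sup_{1,n}\subsetneq\Sup_{2,n}\subsetneq\dots\subsetneq\Sup_{n,n}=\HN_n,
\end{equation}
with an explicit rational function at every step. For $k\geq2$, these functions cannot be approximated even by networks with matrix-valued $k$-variable components and arbitrary passive feedback. Thus, no realization theory with building blocks in boundedly many variables can describe all passive systems. The first inclusion in \eqref{eq:chain} says that branched continued fractions with positive weights and real shifts are not dense already in two variables.

The inclusion $\Sup_{2,3}\subsetneq\HN_3$ follows from And\^o's theorem \cite{Ando} and the example of Kaijser and Varopoulos \cite{Var}. To our knowledge, the cases $k=1$ and $k\geq3$ are new. That argument reaches neither of them: for $k=1$ there are no counterexamples to von Neumann's inequality in $k+1$ variables, and for $k\geq3$ the building blocks themselves violate it. Related work concerns particular substitutions \cite{Nedic}, continued fraction expansions in several variables \cite{Milton,KK}, and the size of the gap in von Neumann's inequality \cite{Dixon,GR,HW,Triples}.

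Section \ref{sec:notation} contains the definitions. In Section \ref{sec:Q}, we study a quadratic polynomial that depends irreducibly on all of its variables. Section \ref{sec:main} states the main theorem and proves it for $k\geq2$. The case $k=1$ needs a different idea and is treated in Section \ref{sec:cf}. In Section \ref{sec:loss}, we show that superpositions do not become sufficient when the function to be approximated is strongly dissipative.

\section{Notation and prerequisites}\label{sec:notation}

We write $\C^{+n}$ for the poly-upper half-plane, $\D^n$ for the unit polydisk and $\T^n$ for the torus. The letters $z,\zeta$ are used for points of $\C^{+n}$ and $w$ for points of $\bar\D{}^n$. The vector $\one_S$ is the indicator of a set $S$ of indices, $e_j:=\one_{\{j\}}$ and $\one:=(1,\dots,1)$. Limits of holomorphic functions are always locally uniform. A function $q$ on $\C^{+n}$ is moved to $\D^n$ by
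$$\hat q(w):=q\Big(\I\,\frac{1+w_1}{1-w_1},\dots,\I\,\frac{1+w_n}{1-w_n}\Big).$$

A function $q\in\HN_n$ is either a real constant or has positive imaginary part everywhere. In the second case, we call it \emph{proper}. A \emph{matrix-valued} Herglotz-Nevanlinna function is a holomorphic square matrix function with $\Im q:=(q-q^*)/2\I\geq0$.

By \cite[Theorem 4.1]{LN}, every $q\in\HN_n$ has a unique integral representation, whose data are a number $a\in\R$, a vector $b\in[0,\infty)^n$ and a positive measure $\mu$ on $\R^n$. If $q$ is bounded and continuous up to $\R^n$, the inversion formula in \cite{LN} shows that $\mu$ has density $\Im q$. For $n=1$, the representation is Nevanlinna's formula
\begin{equation}\label{eq:nev}
q(z)=a+bz+\frac1\pi\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\mathrm d\mu(t).
\end{equation}

\begin{definition}
The \emph{$k$-superpositions} form the smallest set of functions on $\C^{+n}$ that contains $z_1,\dots,z_n$, is closed under sums, and contains $\Phi(g_1,\dots,g_k)$ whenever $\Phi\in\HN_k$ and $g_1,\dots,g_k$ are proper members of the set. Its closure is denoted by $\Sup_{k,n}$.
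\end{definition}

For $k\geq2$, the rule about sums is redundant. The next class also allows multiport components and their interconnection.

\begin{definition}
The class $\Net_{k,n}$ of \emph{$k$-networks} is the smallest family of matrix-valued functions on $\C^{+n}$ that contains $z_1,\dots,z_n$ and is closed under the following operations.
\begin{itemize}
\item[(N1)] Forming $\Phi(g_1,\dots,g_k)$, where $\Phi$ is a matrix-valued Herglotz-Nevanlinna function and $g_1,\dots,g_k$ are proper scalar members.
\item[(N2)] Forming direct sums; forming $A+B^*qB$ for constant matrices $A,B$ with $\Im A\geq0$; forming $-q^{-1}$ when $q$ is invertible everywhere.
\item[(N3)] Taking limits.
\end{itemize}
\end{definition}

The operations (N2) and (N3) produce sums and Schur complements, and hence passive feedback connections. In particular, $\Sup_{k,n}\subseteq\Net_{k,n}$. Both classes increase with $k$. They are closed, and they are preserved by positive multiples, real shifts and automorphisms of $\C^+$ in each variable. Since the constant $\I$ belongs to them, setting $z_n=\I$ maps $\Sup_{k,n}$ into $\Sup_{k,n-1}$ and $\Net_{k,n}$ into $\Net_{k,n-1}$.

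By a \emph{continued fraction} we mean a function obtained from the coordinates and the real constants by finitely many sums, positive multiples and inversions $q\mapsto-1/q$ of proper functions.

\begin{lemma}\label{lem:cf}
The class $\Sup_{1,n}$ is the closure of the set of continued fractions.
\end{lemma}

\begin{proof}
Continued fractions are $1$-superpositions. Conversely, discretizing the measure in \eqref{eq:nev} shows that each $\Phi\in\HN_1$ is a limit of functions $a+bz+\sum_lc_l/(t_l-z)$ with $a,t_l\in\R$ and $b,c_l\geq0$. Hence, the closure of the continued fractions is preserved by sums and by substitution of proper members into $\Phi$.
\end{proof}

One result on commuting operators is needed, and only in Section \ref{sec:loss}.

\begin{theorem}[Varopoulos \cite{Var}, Dixon \cite{Dixon}]\label{thm:dixon}
For every $K>0$, there exist $n$, a homogeneous cubic polynomial $P$ in $n$ variables and commuting contractions $T_1,\dots,T_n$ on a Hilbert space such that $\|P(T)\|>K\sup_{\D^n}|P|$.
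\end{theorem}

\section{The polynomial $Q_n$ and its properties}\label{sec:Q}

Fix $n\geq3$ and let $N$ be the odd one of the numbers $n$ and $n+1$. Define multiplicities by $m_1:=1+N-n$ and $m_j:=1$ for $j\geq2$, so that they sum to $N$. An index $j$ is \emph{simple} if $m_j=1$. Set $\tau:=4$ if $n=3$, and $\tau:=(N+\sqrt{N^2+8})/2$ if $n\geq4$. Then
\begin{equation}\label{eq:tau}
4\leq\tau<2N,\qquad\tau(\tau-N)\geq2,
\end{equation}
with equality in the last inequality when $n\geq4$. We define
\begin{equation}\label{eq:Q}
Q_n(w):=\frac{\tau\sum_jm_jw_j^2-2(m\cdot w)^2}{N\tau-2}.
\end{equation}
For $w=x+\I y\in\T^n$, it holds that
\begin{equation}\label{eq:torus}
\Big(\frac{N\tau}2-1\Big)\big(1-\Re Q_n(w)\big)=(m\cdot x)^2-1+\tau\sum_jm_jy_j^2-(m\cdot y)^2.
\end{equation}
The inequality $(m\cdot x)^2\geq1$ for sign vectors $x$ is one of the hypermetric inequalities for the cut polytope \cite{DL}. The next lemma extends it to the torus.

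\begin{lemma}\label{lem:norm}
We have $|Q_n|\leq1$ on $\bar\D{}^n$.
\end{lemma}

\begin{proof}
By homogeneity and the maximum principle, it suffices to show that the right-hand side of \eqref{eq:torus} is non-negative. Listing $w_1$ twice if $n$ is even, we may work with $N$ variables of multiplicity one. Put $Y:=\tau\sum y_j^2-(\sum y_j)^2$. The claim is that $(\sum x_j)^2-1+Y\geq0$.

Suppose first that some $x_j^2<1/\tau$, say for $j=1$. With $S:=\sum_{j>1}y_j$, we get
$$Y\geq(\tau-1)y_1^2-2y_1S+\frac{\tau-N+1}{N-1}S^2\geq\frac{\tau(\tau-N)}{\tau-N+1}\,y_1^2\geq\frac{(\tau-1)(\tau-N)}{\tau-N+1}.$$
This is at least $1$, because $(\tau-2)(\tau-N)\geq2(\tau-2)/\tau\geq1$ by \eqref{eq:tau}.

Suppose now that all $x_j^2\geq1/\tau$. After replacing $w$ by $-w$ if necessary, there is a set $I$ of $p:=(N+1)/2$ indices on which $x_j>0$. Its complement $J$ has $p-1$ elements. The Cauchy-Schwarz inequality, applied to the $p$ terms in $\sum_Ix_j=\sum x_j-\sum_Jx_j$, gives
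$$\Big(\sum x_j\Big)^2\geq\frac1p\Big(\sum_Ix_j\Big)^2-\sum_Jx_j^2=1-\sum_Iy_j^2+\sum_Jy_j^2-\frac1p\sum_{\substack{i,j\in I\\i<j}}(x_i-x_j)^2.$$
For $i,j\in I$, we have $(x_i-x_j)^2\leq(\tau-1)(y_i-y_j)^2$, since the function $\sqrt{1-y^2}$ has slope at most $\sqrt{\tau-1}$ in modulus where $y^2\leq1-1/\tau$. The last term above is therefore at most $(\tau-1)\big(\sum_Iy_j^2-\frac1p(\sum_Iy_j)^2\big)$ in modulus. It follows that
$$\Big(\sum x_j\Big)^2-1+Y\geq\frac{\tau-1}p\Big(\sum_Iy_j\Big)^2+\frac{\tau+1}{p-1}\Big(\sum_Jy_j\Big)^2-\Big(\sum y_j\Big)^2.$$
This is non-negative by the Cauchy-Schwarz inequality, as $\frac p{\tau-1}+\frac{p-1}{\tau+1}\leq1$ is equivalent to $\tau(\tau-N)\geq2$.
\end{proof}

By \eqref{eq:torus}, the polynomial $Q_n$ equals $1$ on the set
$$Z:=\{\sigma\in\{-1,1\}^n:\ m\cdot\sigma=1\}.$$
For $\sigma\in Z$ and $y\in\R^n$, let $\gamma_{\sigma,y}(s)\in\T^n$ be the point with coordinates $\sigma_j(1-s^2y_j^2)^{1/2}+\I sy_j$, where $s$ is real and small.

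\begin{lemma}\label{lem:contact}
If $n\geq4$, $\sigma\in Z$ and $y=\tau\one+\sigma$, then $1-\Re Q_n(\gamma_{\sigma,y}(s))=O(s^4)$.
\end{lemma}

\begin{proof}
The expression \eqref{eq:torus} is even in $s$, and its coefficient of $s^2$ is $\sum_jm_j(\tau-\sigma_j)y_j^2-(m\cdot y)^2$. This vanishes, because $(\tau-\sigma_j)y_j=\tau^2-1$ and $m\cdot y=N\tau+1=\tau^2-1$.
\end{proof}

We can now say in what sense $Q_n$ depends irreducibly on all of its variables.

\begin{definition}
An \emph{even quadratic} is the sum of a real constant and a real quadratic form on $\C^n=\R^{2n}$. It is \emph{cylindrical} if, for some $v\in\C^n\setminus\{0\}$, it is invariant under translation by all complex multiples of $v$. Let $\Cone$ be the set of finite sums of cylindrical even quadratics that are non-negative on $\bar\D{}^n$.
\end{definition}

\begin{proposition}\label{prop:irr}
The function $1-\Re Q_n$ does not belong to $\Cone$.
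\end{proposition}

\begin{proof}
We will use two kinds of pairs $\sigma,\sigma'\in Z$, both of the form $\pm d+\one_{S_+}-\one_{S_-}$, where the sets $S_+,S_-$ partition the indices outside the support of $d$.
\begin{itemize}
\item[(A)] $d=e_i-e_j$ with $i\neq j$ simple, and $S_-$ is any set of $(N-3)/2$ other simple indices.
\item[(B)] $n$ is even, $d=e_1-e_i-e_j$ with $i\neq j$ simple, and $S_+$ has $(N-3)/2$ elements.
\end{itemize}
The vectors $d$ span $m^\perp$. Hence, $Z$ spans $\R^n$, and each coordinate takes both signs on $Z$.

Assume that $1-\Re Q_n$ is a finite sum as in the definition of $\Cone$, and let
$$f(x+\I y)=c+\langle Xx,x\rangle+\langle Mx,y\rangle+\langle Yy,y\rangle$$
be one of the summands, with $X$ and $Y$ symmetric. Then $f$ vanishes on $Z$. We claim that $X\leq0$.

Differentiating $f$ along $\gamma_{\sigma,y}$ at the minimum $\sigma\in Z$ gives $M\sigma=0$, and so $M=0$. As $f$ is cylindrical, $X$ then annihilates the real and imaginary parts of a non-zero vector, so $X$ is singular. Since $\sigma$ also minimizes $f$ on $[-1,1]^n$, we have
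$$\lambda_j(\sigma):=-\sigma_j(X\sigma)_j\geq0.$$
Furthermore, $f(\gamma_{\sigma,y}(s))=s^2\langle(Y+\diag\lambda(\sigma))y,y\rangle+O(s^4)$, which shows that $Y+\diag\lambda(\sigma)\geq0$.

Next, we show that every pair of kind (A) or (B) satisfies
\begin{equation}\label{eq:orth}
\langle Xd,\one_{S_+}\rangle=\langle Xd,\one_{S_-}\rangle=0.
\end{equation}
The equality $\langle X\sigma,\sigma\rangle=-c=\langle X\sigma',\sigma'\rangle$ gives $\langle Xd,\one_{S_+}-\one_{S_-}\rangle=0$. For $n=3$ this suffices, as $S_-$ is empty. For $n\geq4$, Lemma \ref{lem:contact} forces the non-negative form $Y+\diag\lambda(\sigma)$ of each summand to vanish at $\tau\one+\sigma$. Thus, the $j$-th entry of $Y(\tau\one+\sigma)$ equals $(X\sigma)_j(\tau\sigma_j+1)$, and
$$\langle Y(\tau\one+\sigma),\tau\one+\sigma'\rangle=-\tau^2c+2\tau\langle X\sigma,\one_{S_+}+\one_{S_-}\rangle+\langle X\sigma,\sigma'\rangle.$$
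The left-hand side is symmetric in $\sigma$ and $\sigma'$. Hence $\langle Xd,\one_{S_+}+\one_{S_-}\rangle=0$, and \eqref{eq:orth} follows.

Fix simple indices $i\neq j$, let $R$ be the set of the remaining indices and put $\xi:=X(e_i-e_j)$. By \eqref{eq:orth} for pairs of kind (A), the entries of $\xi$ sum to zero over $R$, and also over any $(N-3)/2$ simple indices in $R$. If $n=4$, there is one such index and $(N-3)/2=1$. If $n\geq5$, there are more than $(N-3)/2\geq1$ of them. In both cases, $\xi$ vanishes at the simple indices in $R$, and hence on all of $R$. For $n=3$ the same is true, since $R$ is a single index.

It follows that the off-diagonal entries $X_{ij}$ with $i,j$ simple have a common value $a$. If $n$ is even, the entries $X_{1j}$ with $j>1$ also have a common value, which equals $2a$ by \eqref{eq:orth} for a pair of kind (B). Therefore,
$$X=a\,mm^T-\Delta$$
with $\Delta$ diagonal. Now $0\leq\lambda_j(\sigma)=\Delta_{jj}-am_j\sigma_j$ holds for both signs of $\sigma_j$, and so $\Delta_{jj}\geq|a|m_j$. If $a\leq0$, this gives $X\leq0$. If $a>0$, then $\Delta>0$, and the singularity of $X$ means that $a\langle\Delta^{-1}m,m\rangle=1$. The Cauchy-Schwarz inequality then gives $a(m\cdot x)^2\leq\langle\Delta x,x\rangle$, which proves the claim.

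Adding over all summands, we find that $Q_n(x)\geq0$ for all $x\in\R^n$. But $Q_n(\one)$ has the sign of $\tau-2N$, which is negative.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $1\leq k<n$. There exists a rational function in $\HN_n$, depending only on $z_1,\dots,z_{k+1}$, that does not belong to $\Sup_{k,n}$. In particular, all inclusions in \eqref{eq:chain} are strict. If $k\geq2$, the function can be chosen outside $\Net_{k,n}$, and such that its representing measure has a density bounded above and below by positive constants.
\end{theorem}

\begin{remark}
The statement about networks has no analogue for $k=1$, since the realization formulas of \cite{Agler,ATY} imply that $\HN_2\subseteq\Net_{1,2}$.
\end{remark}

For $k\geq2$, we construct commuting matrices that violate von Neumann's inequality in $k+1$ variables, but in a way that no function of $k$ variables can detect. The matrices have the triangular shape introduced by Varopoulos \cite{Var}, see also \cite{GR}; for the use of duality in constructing such tuples, compare \cite{HW}.

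\begin{proof}
Setting the superfluous variables equal to $\I$, we may assume that $n=k+1$. The case $k=1$ is Theorem \ref{thm:cf} below. Let therefore $n\geq3$ and write $Q:=Q_n$.

\emph{Step 1:} We find a separating functional. The cylindrical even quadratics that are non-negative on $\bar\D{}^n$ and have mean value $1$ there form a compact set. Its convex hull is compact and avoids $0$, so the cone $\Cone$ is closed. By Proposition \ref{prop:irr}, there is a linear functional $\Lambda$ on the even quadratics with $\Lambda\geq0$ on $\Cone$ and $\Lambda(1-\Re Q)<0$. After adding a small multiple of the mean value and normalizing, we may assume that $\Lambda>0$ on $\Cone\setminus\{0\}$ and $\Lambda(1)=1$. We extend $\Lambda$ complex-linearly and apply it to vectors and matrices entry by entry. Note that $|\Lambda(Q)|>1$.

\emph{Step 2:} We define the matrices. Let $E$ be the space of complex-valued real-linear forms on $\C^n$. The square of a real-valued linear form belongs to $\Cone$, so $\langle a,a'\rangle:=\Lambda(a\,\bar{a'})$ is an inner product on $E$. On $\C\oplus E\oplus\C$, set
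$$V_j(\xi_0,a,\xi_2):=(0,\ \xi_0w_j,\ \Lambda(w_ja)),\qquad j=1,\dots,n,$$
where $w_j\in E$ is the coordinate function. Since $1-|w_j|^2\in\Cone$, we have $\|V_j\|^2=\Lambda(|w_j|^2)\leq1$. Moreover, $V_iV_j(\xi_0,a,\xi_2)=(0,0,\xi_0\Lambda(w_iw_j))$. Thus, the $V_j$ commute, and all products of three of them vanish.

Let $f=f_0+f_1+f_2+\dots$ be the homogeneous expansion of a holomorphic $p\times p$ matrix function on $\D^n$. Substituting $V$ into it gives
\begin{equation}\label{eq:calc}
f(V)(\xi_0,a,\xi_2)=\big(f_0\xi_0,\ f_0a+f_1\xi_0,\ f_0\xi_2+\Lambda(f_1a)+\Lambda(f_2)\xi_0\big),
\end{equation}
where now $\xi_0,\xi_2\in\C^p$ and $a\in E\otimes\C^p$. The map $f\mapsto f(V)$ is multiplicative and respects limits. Also, $\|Q(V)\|=|\Lambda(Q)|>1$.

\emph{Step 3:} We prove the following assertion. Let $g_1,\dots,g_k\colon\D^n\to\D$ be holomorphic with $\|g_i(V)\|\leq1$, and let $\Psi$ be a holomorphic matrix function on $\D^k$ with $\Im\Psi\geq0$. Then $f:=\Psi(g_1,\dots,g_k)$ satisfies $\Im f(V)\geq0$.

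Automorphisms of $\D$ take contractions to contractions, so we may assume that $g_i(0)=0$. Let $\ell_i$ and $h_i$ be the linear and the quadratic part of $g_i$. By the Schwarz lemma, $|\ell_i|\leq1$ on $\bar\D{}^n$. Put $s_i^2:=\Lambda(|\ell_i|^2)$. By \eqref{eq:calc}, the norm of $g_i(V)$ is that of the matrix $\left(\begin{smallmatrix}s_i&0\\\Lambda(h_i)&s_i\end{smallmatrix}\right)$. Hence $|\Lambda(h_i)|\leq1-s_i^2$, that is,
\begin{equation}\label{eq:omega}
\Lambda(h_i)=\omega_i\,\Lambda(1-|\ell_i|^2)\quad\text{with}\quad|\omega_i|\leq1.
\end{equation}

For $u\in\bar\D{}^k$, the functions
$$\varphi_i(\lambda):=\lambda\,\frac{u_i+\omega_i\lambda}{1+\bar{u_i}\omega_i\lambda}=u_i\lambda+\omega_i(1-|u_i|^2)\lambda^2+\dots$$
map $\D$ into $\D$. With $\Psi=\Psi_0+\Psi_1+\Psi_2+\dots$, we have $\Psi(\varphi(\lambda))=\Psi_0+\Psi_1(u)\lambda+C(u)\lambda^2+\dots$, where
$$C(u):=\Psi_2(u)+\Psi_1\big(\omega_1(1-|u_1|^2),\dots,\omega_k(1-|u_k|^2)\big).$$
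This function of $\lambda$ has non-negative imaginary part, and hence so do its Toeplitz matrices. Thus, for all $\xi_0,\xi_1,\xi_2\in\C^p$,
\begin{equation}\label{eq:toep}
\Im\Big[\sum_{l=0}^2\langle\Psi_0\xi_l,\xi_l\rangle+\langle\Psi_1(u)\xi_0,\xi_1\rangle+\langle\Psi_1(u)\xi_1,\xi_2\rangle+\langle C(u)\xi_0,\xi_2\rangle\Big]\geq0.
\end{equation}

Take any vector $\xi=(\xi_0,a,\xi_2)$. Let $E_0\subseteq E$ be the span of the forms $\ell_i$ and $\bar{\ell_i}$, and write $a=a_0+a_1$ with $a_0\in E_0\otimes\C^p$ and $a_1\in E_0^\perp\otimes\C^p$. Substituting $u=\ell(w)$ and $\xi_1=a_0(w)$ into the left-hand side of \eqref{eq:toep} produces an even quadratic $F(w)$ that is non-negative on $\bar\D{}^n$. Since $k<n$, the forms $\ell_1,\dots,\ell_k$ have a common non-zero null vector. Thus $F$ is cylindrical, and $\Lambda(F)\geq0$.

On the other hand, $f_0=\Psi_0$, $f_1=\Psi_1(\ell)$ and $f_2=\Psi_2(\ell)+\Psi_1(h)$. By \eqref{eq:omega}, we have $\Lambda(f_2)=\Lambda(C(\ell))$. The entries of $f_1$ and their conjugates lie in $E_0$, and so \eqref{eq:calc} yields
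$$\Im\langle f(V)\xi,\xi\rangle=\Lambda(F)+\langle(\Im\Psi_0)a_1,a_1\rangle\geq0.$$

\emph{Step 4:} We claim that every $q\in\Net_{k,n}$ satisfies
\begin{equation}\label{eq:inv}
\Im\hat q(V)\geq0.
\end{equation}
For a proper scalar function $q$, this is equivalent to $\|g(V)\|\leq1$, where $g:=(\hat q-\I)/(\hat q+\I)$. Hence, \eqref{eq:inv} holds for the coordinates. By Step 3 with $\Psi=\hat\Phi$, it is preserved by (N1). The operations (N2) and (N3) commute with substitution of $V$ and preserve non-negative imaginary parts. This proves the claim.

Finally, choose $\rho\leq1$ with $\rho|\Lambda(Q)|>1$ and define $q_\rho$ by
\begin{equation}\label{eq:witness}
\hat q_\rho:=\I\,\frac{1+\rho Q}{1-\rho Q}.
\end{equation}
By Lemma \ref{lem:norm}, this is a rational Herglotz-Nevanlinna function. It violates \eqref{eq:inv}, since $\|\rho Q(V)\|>1$. If $\rho<1$, then $q_\rho$ is bounded and continuous up to $\R^n$, and its imaginary part is bounded away from zero. The assertion about its measure follows.
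\end{proof}

Two consequences are worth stating separately.

\begin{corollary}
The following statements hold.
\begin{itemize}
\item[(i)] For $1\leq k<n$, the class $\Sup_{k,n}$ is nowhere dense in $\HN_n$. For $k\geq2$, so is the set of scalar members of $\Net_{k,n}$.
\item[(ii)] For every $k\geq2$, there are $k+1$ commuting contractions that violate von Neumann's inequality, although any $k$ contractions in the unital algebra that they generate have a commuting unitary dilation.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $q_*$ be the function $q_1$ from \eqref{eq:witness} in $k+1$ variables, or the function from Theorem \ref{thm:cf} if $k=1$. There is a point $x\in\R^n$ where $q_*$ is analytic and real. In the first case this follows from $Q(\I\sigma)=-1$ for $\sigma\in Z$, and in the second case $q_*$ has real coefficients. The function
$$\tilde q(z):=q_*(x_1-1/z_1,\dots,x_n-1/z_n)-q_*(x)$$
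lies outside the class in question, and $\tilde q(z/\delta)=O(\delta)$ locally uniformly as $\delta\to0^+$. Given $q\in\HN_n$ and $\eta>0$, set
$$p_\delta(z):=q(z+\I\eta\one)+\delta^{-1/2}\tilde q(z/\delta).$$
Then $\delta^{1/2}p_\delta(\delta z)\to\tilde q(z)$, so $p_\delta$ lies outside the class for small $\delta$. Since $p_\delta(z)\to q(z+\I\eta\one)$ and $\eta$ is arbitrary, the complement of the closed class is dense.

(ii) Let $T_j$ be the direct sum of $V_j$ and multiplication by $w_j$ on $L^2(\T^{k+1})$. For a polynomial $g$, we have $\|g(T)\|=\max\{\|g(V)\|,\sup_{\D^{k+1}}|g|\}$. In particular, $Q$ violates von Neumann's inequality at $T$. Suppose that $\|g_i(T)\|<1$ for $i=1,\dots,k$, and let $P$ be a square matrix polynomial with $\sup_{\D^k}\|P\|<1$. Step 3 with $\Psi=\I(1+P)(1-P)^{-1}$ gives $\|P(g_1(V),\dots,g_k(V))\|\leq1$, and hence the same bound at $T$. By continuity, any $k$ contractions in the algebra satisfy von Neumann's inequality for all matrix polynomials. By Arveson's theorem \cite{Arv}, this is equivalent to having a commuting unitary dilation.
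\end{proof}

\begin{example}
For $n=3$, formula \eqref{eq:Q} gives the Kaijser-Varopoulos polynomial $\frac15(w_1^2+w_2^2+w_3^2-2w_1w_2-2w_1w_3-2w_2w_3)$. The first new case is
$$Q_4(w)=\frac{\tau(2w_1^2+w_2^2+w_3^2+w_4^2)-2(2w_1+w_2+w_3+w_4)^2}{5\tau-2},\qquad\tau=\frac{5+\sqrt{33}}2.$$
The corresponding function \eqref{eq:witness} with $\rho=1$ cannot be approximated by networks of three-variable components.\hfill$\lozenge$
\end{example}

\section{Continued fractions in two variables}\label{sec:cf}

It remains to treat $k=1$. Throughout this section, we use the real polynomials
\begin{align*}
P&:=(56z_1^2-9)(z_2^2-1)-32z_1z_2,\\
D&:=56z_1^2z_2+15z_1(z_2^2-1)+6(z_2^2+1)-13z_2,\\
B_1&:=8z_1(z_2^2+1)+3(z_2^2-1),\\
B_2&:=7z_1(z_2^2-1)+3(z_2^2+1)-4z_2.
\end{align*}

\begin{theorem}\label{thm:cf}
The function $q:=P/D$ belongs to $\HN_2$, but not to $\Sup_{1,2}$.
\end{theorem}

The obstruction is that continued fractions have Agler decompositions of a special kind.

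\begin{lemma}\label{lem:zerofree}
For every continued fraction $g$ on $\C^{+n}$, there are finite families $\Sigma_1,\dots,\Sigma_n$ of holomorphic functions without zeros such that
$$g(z)-\bar{g(\zeta)}=\sum_{j=1}^n(z_j-\bar{\zeta_j})\sum_{s\in\Sigma_j}s(z)\bar{s(\zeta)}.$$
\end{lemma}

\begin{proof}
This is clear for coordinates and real constants, and it is preserved by sums and positive multiples. For $-1/g$, replace each $s$ by $s/g$.
\end{proof}

We also need some facts about the four polynomials.

\begin{lemma}\label{lem:alg}
The following statements hold.
\begin{itemize}
\item[(a)] $D$ has no zeros in $\C^{+2}$, $q\in\HN_2$, and $D\,\partial_1P-P\,\partial_1D=7B_1^2+8B_2^2$.
\item[(b)] A complex polynomial $f$ with $|f|^2\leq7B_1^2+8B_2^2$ on $\R^2$ is a linear combination of $B_1$ and $B_2$.
\item[(c)] If $\alpha B_1+\beta B_2$ has no zeros in $\C^{+2}$, where $\alpha,\beta\in\C$, then $64|\alpha|^2\leq49|\beta|^2$.
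\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $u:=z_2-1/z_2$ and $h:=z_2+1/z_2$, and consider
$$M:=\begin{pmatrix}7z_1+u&h-3&h\\h-3&8z_1+u&u\\h&u&u\end{pmatrix}.$$
Up to a real symmetric constant, $M$ equals $z_1\diag(7,8,0)+z_2vv^T-z_2^{-1}v'v'^T$ with $v=(1,1,1)^T$ and $v'=(-1,1,1)^T$. Hence $\Im M>0$ on $\C^{+2}$. Let $M'$ be the upper left $2\times2$ block. Using $h^2-u^2=4$, one computes
$$z_2\det M=P,\qquad z_2\det M'=D,\qquad M'^{-1}(h,u)^T=(B_1,B_2)^T/D.$$
Thus $D\neq0$, and $q=u-(h,u)M'^{-1}(h,u)^T$ is a Schur complement of $M$, so $\Im q>0$. Differentiating this formula gives $\partial_1q=(7B_1^2+8B_2^2)/D^2$.

(b) The bound shows that $f=z_1f_1(z_2)+f_0(z_2)$ with $\deg f_0,\deg f_1\leq2$. For such polynomials, set
$$R_f:=8(z_2^2+1)f_0-3(z_2^2-1)f_1,$$
which is the resultant of $B_1$ and $f$ with respect to $z_1$. It has degree at most $4$, and $R_{B_2}=z_2^2(3h^2-32h+84)$. The last expression vanishes for $h=6$ and $h=14/3$, that is, at four distinct real values of $z_2$. Each of them gives a common real zero of $B_1$ and $B_2$, and hence a zero of $f$. Therefore $R_f=\beta R_{B_2}$ for some $\beta\in\C$. Since $z_2^2+1$ and $z_2^2-1$ are coprime, $R_{f-\beta B_2}=0$ implies that $f-\beta B_2$ is a constant multiple of $B_1$.

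(c) Divide by $z_1$ and let $z_1\to\I\infty$. By Hurwitz's theorem, the non-zero polynomial $(8\alpha+7\beta)z_2^2+(8\alpha-7\beta)$ has no zeros in $\C^+$. Hence, either $8\alpha+7\beta=0$, or $(8\alpha-7\beta)/(8\alpha+7\beta)$ is real and non-positive. In both cases,
$$64|\alpha|^2-49|\beta|^2=\Re\big[(8\alpha-7\beta)\bar{(8\alpha+7\beta)}\big]\leq0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cf}]
Suppose that $q\in\Sup_{1,2}$. By Lemma \ref{lem:cf}, it is the limit of continued fractions $g_\nu$. Let $\Sigma_j^\nu$ be the families from Lemma \ref{lem:zerofree}, with every member multiplied by $D$. These functions are still free of zeros. Set
$$H_j^\nu(z,\zeta):=\sum_{s\in\Sigma_j^\nu}s(z)\bar{s(\zeta)}.$$

\emph{Step 1:} Since $H_j^\nu(z,z)\leq|D(z)|^2\Im g_\nu(z)/\Im z_j$, the kernels are locally bounded, uniformly in $\nu$. Along a subsequence, they converge to positive semi-definite kernels $H_j$, holomorphic in $z$ and $\bar\zeta$, with
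\begin{equation}\label{eq:agler}
P(z)D(\bar\zeta)-D(z)P(\bar\zeta)=(z_1-\bar{\zeta_1})H_1(z,\zeta)+(z_2-\bar{\zeta_2})H_2(z,\zeta).
\end{equation}

\emph{Step 2:} We determine $H_1$. That such kernels are polynomial goes back to Cole and Wermer \cite{CW}, and that boundary zeros can make them unique was shown by Knese \cite{Knese1}. We include a direct argument.

Fix $x\in\R^2$ and $y\in(0,\infty)^2$, and take $z=x+\lambda y$ and $\zeta=x+\lambda'y$ with $\lambda,\lambda'\in\C^+$. By \eqref{eq:agler}, the kernel $y_1H_1+y_2H_2$ is then a polynomial of degree at most $3$ in $\lambda$. Its quadratic form therefore vanishes on every fourth divided difference in $\lambda$. By positivity, so does the quadratic form of each $H_j$. The Cauchy-Schwarz inequality shows that every function $f=H_j(\cdot,\zeta)$, with $\zeta\in\C^{+2}$ now arbitrary, has degree at most $3$ on the line $x+\lambda y$. Thus $(y\cdot\partial)^4f$ vanishes on $\R^2+\I y$, and hence identically. As $y$ is arbitrary, $f$ is a polynomial of degree at most $3$.

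Consequently, \eqref{eq:agler} is an identity between polynomials, and $H_1(z,\zeta)=\sum_lf_l(z)\bar{f_l(\zeta)}$ for finitely many polynomials $f_l$. Taking $z=\zeta=(x_1+\I t,x_2)$ and letting $t\to0$, we obtain from Lemma \ref{lem:alg}(a) that
$$\sum_l|f_l|^2=7B_1^2+8B_2^2\quad\text{on }\R^2.$$
By Lemma \ref{lem:alg}(b), we have $f_l=\alpha_lB_1+\beta_lB_2$. Since $B_1^2$, $B_1B_2$ and $B_2^2$ are linearly independent, $\sum|\alpha_l|^2=7$ and $\sum|\beta_l|^2=8$. The Hermitian form $\eta(\alpha B_1+\beta B_2):=64|\alpha|^2-49|\beta|^2$ thus satisfies
\begin{equation}\label{eq:56}
\sum_l\eta(f_l)=448-392=56.
\end{equation}

\emph{Step 3:} We show that \eqref{eq:56} contradicts Lemma \ref{lem:alg}(c). Choose a positive continuous weight on $\C^{+2}$ for which the locally bounded function $\sup_\nu H_1^\nu(z,z)+|B_1(z)|^2+|B_2(z)|^2$ is integrable. Let $\mathcal B$ be the corresponding weighted Bergman space, and let $\Pi$ be its orthogonal projection onto the span of $B_1$ and $B_2$.

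For every $\varepsilon>0$, there is a constant $C$ such that
\begin{equation}\label{eq:compact}
\eta(\Pi s)\leq\varepsilon\|s\|^2+C\|s-\Pi s\|^2\quad\text{for all }s\in\mathcal B\text{ without zeros.}
\end{equation}
Otherwise, there would be unit vectors $s_i$ without zeros such that $\eta(\Pi s_i)>\varepsilon$ and $\|s_i-\Pi s_i\|\to0$. A subsequence would converge to a unit vector $s=\Pi s$ with $\eta(s)\geq\varepsilon$. By Hurwitz's theorem $s$ has no zeros, contrary to Lemma \ref{lem:alg}(c).

Let $A_\nu$ and $A$ be the finite rank operators on $\mathcal B$ with kernels $H_1^\nu$ and $H_1$. By dominated convergence, $\tr A_\nu\to\tr A$ and $\Pi A_\nu\Pi\to\Pi A\Pi=A$. Hence,
$$\sum_{s\in\Sigma_1^\nu}\|s-\Pi s\|^2=\tr A_\nu-\tr\Pi A_\nu\Pi\to0\quad\text{and}\quad\sum_{s\in\Sigma_1^\nu}\eta(\Pi s)\to\sum_l\eta(f_l).$$
Summing \eqref{eq:compact} over $\Sigma_1^\nu$ gives $56\leq\varepsilon\tr A$ for every $\varepsilon>0$, which is absurd.
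\end{proof}

This also completes the proof of Theorem \ref{thm:main}.

\section{Strongly dissipative functions}\label{sec:loss}

The functions found so far are close to being extremal, and one might expect that adding enough loss makes every function a limit of superpositions. This is not so.

\begin{theorem}\label{thm:loss}
For every $k\geq1$ and $\varepsilon>0$, there exist $n$ and a rational function $q\in\HN_n\setminus\Sup_{k,n}$ with $|q-\I|<\varepsilon$ on $\C^{+n}$. Its representing measure has a density that differs from $1$ by at most $\varepsilon$.
\end{theorem}

It is known that a holomorphic function $\Phi\colon\D^k\to\D$ maps sufficiently small commuting contractions to a contraction \cite{Lubin,Knese2}. We need a Schwarz lemma version of this fact that loses no constant, so that it can be iterated indefinitely.

\begin{proposition}\label{prop:schwarz}
For every $k$, there is a number $r\in(0,1)$ such that $\|\Phi(rG)\|\leq r$ for all holomorphic $\Phi\colon\D^k\to\D$ with $\Phi(0)=0$ and all commuting contractions $G=(G_1,\dots,G_k)$.
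\end{proposition}

\begin{proof}
Write $\Phi=L+\sum_{\nu\geq2}P_\nu$ in homogeneous parts, with $L=\sum_ja_jw_j$. After rotating and permuting the variables, $a_1\geq\dots\geq a_k\geq0$. After multiplying $\Phi$ by a constant slightly less than $1$, we may assume that $\delta:=1-\sum_ja_j>0$. Fix unit vectors $\xi,\eta$ and put
$$\Delta:=1-\Re\langle L(G)\xi,\eta\rangle=\delta+\sum_ja_j\big(1-\Re\langle G_j\xi,\eta\rangle\big)\geq\delta.$$
It suffices to find $C=C(k)$ such that
\begin{equation}\label{eq:goal}
|\langle P_\nu(G)\xi,\eta\rangle|\leq C^\nu\Delta\quad\text{for all }\nu\geq2.
\end{equation}
Indeed, then $\Re\langle\Phi(rG)\xi,\eta\rangle\leq r(1-\Delta)+\Delta\sum_{\nu\geq2}(Cr)^\nu\leq r$ for $r$ small in terms of $C$.

Put $\beta_j:=a_j+\delta$ and $U_j:=G_j-G_1$. As $G_j$ is a contraction, $\|G_j\xi-\eta\|^2\leq2(1-\Re\langle G_j\xi,\eta\rangle)\leq4$, and so $\beta_j\|G_j\xi-\eta\|^2\leq4\Delta$. The same holds for $G_j^*\eta-\xi$. Since $\beta_j\leq\beta_1$, we get
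\begin{equation}\label{eq:U}
\|U_j\xi\|\leq4\sqrt{\Delta/\beta_j},\qquad\|U_j^*\eta\|\leq4\sqrt{\Delta/\beta_j}.
\end{equation}

The Taylor coefficients of a function bounded by $1$ on $\D$ satisfy Wiener's inequality $|c_l|\leq1-|c_0|^2$ for $l\geq1$. Applied to $\lambda\mapsto\Phi(\lambda w)/\lambda$, it gives $|P_\nu(w)|\leq2(1-\Re L(w))$ on $\T^k$. Hence, the polynomial $p(u):=P_\nu(1,1+u_2,\dots,1+u_k)=\sum_\alpha c_\alpha u^\alpha$ satisfies
$$|p(u)|\leq2\delta+\sum_{j\geq2}a_j|u_j|^2\quad\text{when }|1+u_j|=1\text{ for all }j.$$

Suppose that a polynomial of degree at most $\nu$ in one variable is bounded by $1$ on the arc $\{|1+u|=1,\ |u|\leq t\}$, where $0<t\leq1$. Lagrange interpolation at points of the arc with $|u|=it/\nu$, $i=0,\dots,\nu$, bounds its coefficient of $u^l$ by
$$t^{-l}\sum_{i=0}^\nu\frac{2^\nu\nu^\nu}{i!(\nu-i)!}\leq(4e)^\nu t^{-l}.$$
We apply this in each variable that occurs in $u^\alpha$, and set the other variables equal to zero. For any $t_j\in(0,1]$, this gives
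\begin{equation}\label{eq:coef}
|c_\alpha|\leq(4e)^{k\nu}\,t^{-\alpha}\Big(2\delta+\sum_{j:\,\alpha_j>0}a_jt_j^2\Big).
\end{equation}

By homogeneity, $P_\nu(G)=\sum_\alpha c_\alpha G_1^{\nu-|\alpha|}U^\alpha$, with at most $2^{k\nu}$ terms. We estimate the contribution of each term to \eqref{eq:goal}.
\begin{itemize}
\item If $\alpha=0$, the contribution is at most $2\delta\leq2\Delta$.
\item If $\alpha=e_j$, take $t_j=\sqrt{\delta/\beta_j}$. Then $|c_\alpha|\leq3(4e)^{k\nu}\sqrt{\delta\beta_j}$, and by \eqref{eq:U} the contribution is at most $12(4e)^{k\nu}\Delta$.
\item If $|\alpha|\geq2$, choose $j$ in the support of $\alpha$ with $\beta_j$ maximal, and then $l$ in the support of $\alpha-e_j$ with $\beta_l$ maximal. Take $t_j=\sqrt{\beta_l/\beta_j}$ and all other $t_i=1$. Either $\alpha_j=1$ or $t_j=1$, so \eqref{eq:coef} gives $|c_\alpha|\leq(k+2)(4e)^{k\nu}\sqrt{\beta_j\beta_l}$. By commutativity and \eqref{eq:U},
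$$|\langle G_1^{\nu-|\alpha|}U^\alpha\xi,\eta\rangle|\leq2^\nu\|U_j\xi\|\,\|U_l^*\eta\|\leq2^{\nu+4}\Delta/\sqrt{\beta_j\beta_l}.$$
\end{itemize}
Adding the contributions proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
We may assume that $k\geq2$. Let $r$ be as in Proposition \ref{prop:schwarz}. For a proper function $q$, define
$$F_q:=\frac{\hat q-\hat q(0)}{\hat q-\bar{\hat q(0)}}.$$
This function maps $\D^n$ into $\D$ and vanishes at the origin. We claim that
\begin{equation}\label{eq:radius}
\|F_q(rT)\|\leq r
\end{equation}
for every $n$, every proper $q\in\Sup_{k,n}$ and all commuting contractions $T_1,\dots,T_n$.

For $q=z_j$, we have $F_q=w_j$, and the claim is clear. If $q=\Phi(g_1,\dots,g_k)$, then $F_q=\Psi(F_{g_1},\dots,F_{g_k})$ for a holomorphic $\Psi\colon\D^k\to\D$ with $\Psi(0)=0$. If the $g_i$ satisfy \eqref{eq:radius}, the operators $G_i:=F_{g_i}(rT)/r$ are commuting contractions and $F_q(rT)=\Psi(rG)$. Thus $q$ satisfies \eqref{eq:radius} as well. Finally, the inequality passes to limits.

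By Theorem \ref{thm:dixon}, there exist a homogeneous cubic $P$ of arbitrarily small supremum norm and commuting contractions $T$ with $\|P(T)\|>r^{-2}$. Define $q$ by $\hat q:=\I(1+P)/(1-P)$. Then $F_q=P$ violates \eqref{eq:radius}, while $q$ is uniformly as close to $\I$ as we wish.
\end{proof}

\begin{remark}
Theorem \ref{thm:loss} is proved here only for superpositions, and its number of variables depends on $k$ and $\varepsilon$. We do not know whether $n=k+1$ always suffices. For $k=2$, this follows from And\^o's theorem and the failure of von Neumann's inequality up to any constant for three commuting contractions, announced in \cite{Triples}.
\end{remark}

\end{document}
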